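# A short proof of the exact multipartite Hajnal–Szemerédi theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $k$-partite graph with parts of large size $n$. Suppose every vertex has at least $(1-1/k)n$ neighbours in each other part, with strict inequality if $n$ is odd. We give a short proof that $G$ has a $K_k$-factor. This includes the theorems of Magyar–Martin ($k=3$) and Martin–Szemerédi ($k=4$) that were reproved by Han and Zhao. The argument is the same for all $k$. It uses no regularity or blow-up lemma and has no separate extremal case.

## 1. Introduction

Let $G$ be a $k$-partite graph with parts $V_1,\dots,V_k$ of size $n$. Let $\delta^*(G)$ be the least number of neighbours that a vertex has in a part other than its own. Fischer [2] conjectured that $\delta^*(G)\ge(1-1/k)n$ forces a $K_k$-factor. A construction of Catlin [1] shows that this fails when $n$ is odd and divisible by $k$. For large $n$ the following is known.

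* Magyar and Martin [9] proved that $\delta^*(G)\ge 2n/3+1$ suffices for $k=3$. Martin and Szemerédi [11] proved that $\delta^*(G)\ge 3n/4$ suffices for $k=4$. Both proofs use the regularity and blow-up lemmas.
* Han and Zhao [4] reproved these two theorems by absorption. They quote from [9, 11] the almost-covering lemmas and the whole extremal case, which are proved there separately for $k=3$ and $k=4$.
* Keevash and Mycroft [6] and Lo and Markström [8] proved the conjecture asymptotically for all $k$.
* Keevash and Mycroft [7] proved for all $k$ that Catlin's graph is the only exception, as [9] had done for $k=3$. Their proof adds a long stability analysis to the theory of [6], which uses hypergraph regularity and the hypergraph blow-up lemma.

We prove the exact degree threshold.

**Theorem 1.** *Let $k\ge3$ and let $n$ be sufficiently large. If $\delta^*(G)\ge(1-1/k)n$, with strict inequality when $n$ is odd, then $G$ has a $K_k$-factor.*

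If $k$ is even and $n$ is odd, then $(1-1/k)n$ is not an integer, so strictness is automatic. Thus Theorem 1 contains both main theorems of [4] in full.

**What is new.** Theorem 1 follows from [7]; the contribution is the proof. We cut $G$ into as many almost completely joined *rows* as possible, and then tile all rows at once. Three short arguments replace the long parts of the earlier proofs.

1. Lemma 2 shows that absorption can fail only through a parity obstruction in a row of height 2. It never has to identify an extremal graph.
2. Lemma 3 finds an almost perfect tiling by sorting vertices and applying König's theorem. It works equally well for extremal graphs.
3. Section 6 corrects the row sizes and parities by an exchange argument and two local switches. It replaces the extremal case analyses.

We do not reprove the uniqueness of Catlin's graph, and we give no explicit bound on $n$.

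**Borrowed ideas.** Rows, and the plan of correcting sizes and parities with a few cliques, come from [7]. Linear programming duality was applied to this problem in [6, 8, 10]. Absorption is due to Rödl, Ruciński and Szemerédi [12]. We use its lattice form, due to Han [3], with connectors as in [4, 8]. Studying the common neighbourhood of a poorly connected pair is an idea of [4].

**Tools.** We use the theorems of Hall and König, the separating hyperplane theorem, and the Markov and Chernoff inequalities. The only other result used is the standard Frankl–Rödl–Pippenger theorem, in the following form.

**Nibble theorem** (Kahn [5, Theorem 1.2]). *For all $k$ and $\varepsilon>0$ there is $\sigma>0$ with the following property. Give the edges of a $k$-uniform hypergraph nonnegative weights of total $m$. Suppose the edges containing any one vertex have total weight at most $1$, and the edges containing any two given vertices have total weight at most $\sigma$. Then there is a matching of size at least $(1-\varepsilon)m$.*

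## 2. Rows

Two vertices *conflict* if they lie in different parts and are not adjacent. Let $d$ be the largest integer with $kd\le n$ if $n$ is even, and with $kd<n$ if $n$ is odd. Then every vertex has at most $d$ conflicts in each other part, and

$$kd\le n\le kd+k,\qquad\text{and if } n=kd \text{ then } kd \text{ is even.}\tag{1}$$

Write $V=V(G)$, and $S_i=S\cap V_i$ for $S\subseteq V$.

Suppose Theorem 1 fails, and take a sequence of counterexamples with $n\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Estimates about vertices are uniform: to verify one, consider a worst choice of vertices in each graph. We write $X\approx Y$ if $|X\triangle Y|=o(n)$.

A *row system* is a family of disjoint sets $R\subseteq V$, called *rows*, with fixed positive integer *heights* $p_R$ summing to $k$, such that

* each *block* $R_i$ has size $p_Rd+o(n)$;
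* only $o(n^2)$ conflicts join different rows.

The single row $V$ is a row system. Choose a subsequence and a row system with as many rows as possible. Then no row $R$ has a *split*, even along a subsequence. Here a split is a set $S\subseteq R$ with only $o(n^2)$ conflicts to $R\setminus S$, such that $|S_i|=qd+o(n)$ for all $i$, for some integer $0<q<p_R$.

Remove $o(n)$ vertices from the rows so that every vertex of a row has only $o(n)$ conflicts outside that row. The vertices that lie in rows are *core* vertices. All our greedy constructions use the following fact.

> **(G)** Any $s$ vertices outside $V_i$ have at least $(p_R-s)d-o(n)$ common neighbours in $R_i$. Avoiding the conflicts of a core vertex of another row costs only $o(n)$ more.

A set of core vertices is *$m$-balanced* if it has $m$ vertices in each part and $p_Rm$ in each row $R$. A $1$-balanced set is *proper*. By (G), a core clique with at most $p_R$ vertices in each row $R$ extends to a proper clique, with $\Omega(n)$ choices at each step. We may also prescribe which of the remaining parts each row uses.

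## 3. The structure of a row

A *connector* for two vertices $x,x'$ of a block is a set $Z$ of $2k-1$ vertices such that each of $Z\cup\{x\}$ and $Z\cup\{x'\}$ is a union of two disjoint proper cliques. A subset of a block is *linked* if any two of its vertices have $\Omega(n^{2k-1})$ connectors.

A row is *halved* if it has height 2 and each of its blocks is partitioned into two *opposite halves* of size $d+o(n)$, with a symmetric *compatibility* relation satisfying the following.

* **(H1)** Each half is compatible with exactly one half of every other block of the row. Each of its vertices is adjacent to all but $o(n)$ vertices of that half, and to only $o(n)$ vertices of the other, *incompatible*, half.
* **(H2)** Some three halves are pairwise compatible.

Halves are linked, by (H1) and (G). As an example, Catlin's graph has one halved row and $k-2$ rows of height 1.

**Lemma 2.** *After passing to a subsequence and removing $o(n)$ vertices from the rows, every row is halved or has all its blocks linked.*

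*Proof.* Let $R$ be a row of height $p$ with a block that is not linked. We may assume that $x,x'\in R_1$ have $\varepsilon n^{2k-1}$ connectors, where $\varepsilon\to0$. Put $\theta=(\varepsilon+1/n)^{1/3}$.

A *completion* of two vertices $u,v$ of a block is a $(k-1)$-set forming a proper clique with each of them. Call $u,v$ *twins* if they have at least $\theta n^{k-1}$ completions.

A completion of $x,x'$ together with a disjoint proper clique is a connector. Since $\varepsilon=o(\theta)$, the vertices $x,x'$ are not twins. A common twin $u$ of $x$ and $x'$, together with disjoint completions of $x,u$ and of $u,x'$, gives $\Omega(\theta^2n^{2k-2})$ connectors. Since $\varepsilon=o(\theta^2)$,

$$x\text{ and }x'\text{ have only }o(n)\text{ common twins.}\tag{2}$$

Let $u,v\in R_i$ be any non-twins, and let $B=B(u,v)$ be their common neighbourhood in $R$. By (G), $B$ contains only $o(n^{p-1})$ cliques of order $p-1$. In particular $p\ge2$. We claim that for distinct $j,l\ne i$:

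* **(a)** $|B_j|=(p-2)d+o(n)$. Hence $u$ and $v$ each have $d-o(n)$ conflicts in $R_j$, and share only $o(n)$ of them.
* **(b)** If $p\ge3$, all but $o(n)$ vertices of $B_l$ have $d-o(n)$ conflicts in $B_j$. Hence only $o(n^2)$ conflicts join $B_l$ to $V_j\setminus B_j$.

Indeed, $B$ has at least $(p-2)d-o(n)$ vertices in each part other than $V_i$. Build a $(p-1)$-clique in $B$ greedily, ending in $B_j$. Each of the first $p-2$ vertices has $\Omega(n)$ choices. If (a) failed, the last would too. The same would happen if (b) failed and we started at one of $\Omega(n)$ vertices of $B_l$ with $d-\Omega(n)$ conflicts in $B_j$. Either way there would be too many cliques.

*Case $p\ge3$.* We extend $B=B(x,x')$ to a split. Let $u$ be a non-twin of $x$ or of $x'$, say of $x$. We claim that $u$ has either $o(n)$ conflicts in $B$ or $o(n)$ conflicts outside $B$.

Put $B'=B(x,u)$, so that $B\setminus B'$ is the set of conflicts of $u$ in $B$. Suppose $|B_l\setminus B'|=\Omega(n)$ for some $l$, and let $j\notin\{1,l\}$. By (b), applied to both $B$ and $B'$, almost every vertex of $B_l\setminus B'$ has $d-o(n)$ conflicts in $B_j$ but only $o(n)$ in $B'_j$. So $|B_j\setminus B'|\ge d-o(n)$. Such a $j$ exists because $k\ge3$, and exchanging $j$ and $l$ gives the same bound for $l$. This accounts for all but $o(n)$ conflicts of $u$, and proves the claim.

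Let $X$ be the set of vertices of $R_1$ with more conflicts in $B$ than outside it. By (2), (a) and the claim, all but $o(n)$ vertices of $X$ have $d-o(n)$ conflicts in $B_2$. Likewise, all but $o(n)$ vertices of $R_1\setminus X$ have $d-o(n)$ conflicts in $R_2\setminus B_2$. Double counting gives
$$|X|\le(p-2)d+o(n),\qquad |R_1\setminus X|\le2d+o(n).$$
Since $|R_1|=pd+o(n)$, both are equalities. By (b) and the claim, $X\cup B$ is a split, a contradiction.

*Case $p=2$.* Now (a) says that the neighbourhoods of two non-twins in any other block of $R$ have size $d+o(n)$ and are almost complementary.

Let $A_1$ be the set of non-twins of $x'$. Let $A_j=N(x)\cap R_j$ for $j\ge2$, and $A_j'=R_j\setminus A_j$ for all $j$. These will be the halves. For $j\ge2$ we have $N(u)\cap R_j\approx A_j$ for all $u\in A_1$. We also have $N(u)\cap R_j\approx A'_j$ for $u=x'$ and, by (2), for all but $o(n)$ vertices $u\in A_1'$. Counting conflicts with $R_2$ gives $|A_1|,|A_1'|\le d+o(n)$. So all halves have size $d+o(n)$.

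Let $j\ge2$, and suppose $y\in A_j$ and $y'\in A_j'\cap N(x')$ are twins. Take $y$, $y'$, a completion of this pair, and a disjoint $(k-2)$-set extending both edges $xy$ and $x'y'$ to proper cliques. This gives $\Omega(\theta n^{2k-3})$ connectors for $x,x'$. Hence only $o(n^2)$ pairs in $A_j\times A_j'$ are twins. So each of these two halves contains a non-twin of almost every vertex of the other.

It follows that, in every half, almost all vertices have almost the same neighbourhood in $R$, with $d+o(n)$ vertices in each other block. Between halves of different blocks, adjacency is therefore determined by either endpoint alone, up to $o(n^2)$ pairs. So the density is $o(1)$ or $1-o(1)$. Call the dense pairs compatible. Removing $o(n)$ vertices gives (H1).

Finally, $A_1$ is compatible with $A_2,\dots,A_k$. If (H2) failed, then $A_1',A_2,\dots,A_k$ would be pairwise incompatible, and their union would be a split. ∎

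The *cells* are the halves of the halved rows and the blocks of the other rows. Every cell is linked. The *type* $\mathbf t(X)$ of a set $X$ is the integer vector listing its number of vertices in each cell.

A proper set, and also its type, is *admissible* if its two vertices in each halved row lie in compatible halves. By (G) and (H1), each admissible type is the type of $\Omega(n^k)$ cliques, and only $o(n^k)$ proper cliques are inadmissible.

Let $L$ be the additive group generated by the admissible types. Passing to a subsequence, we may assume that these types do not depend on $n$.

## 4. Almost perfect tilings

**Lemma 3.** *There is $\gamma>0$ such that every $m$-balanced set $U$ with $m\ge(1-\gamma)n$ contains disjoint admissible cliques covering all but $o(n)$ of its vertices.*

*Proof.* There is a constant $\eta>0$ with the following property, since otherwise letting $\eta\to0$ along a subsequence would give a split.

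> **(∗)** Let $R$ be a row and $q$ an integer with $0<q<p_R$. Let $S\subseteq R$ satisfy $\big||S_i|-qd\big|\le\eta n$ for all $i$. Then, for some $i\ne j$, at least $\eta n$ vertices of $S_i$ have at most $d-\eta n$ conflicts in $S_j$.

We may assume $\eta<1/(2k)$. Choose $\gamma$ sufficiently small in terms of $\eta$ and $k$.

Call a proper subset of $U$ *good* if it meets every row in a clique. Let $P$ be the set of functions from the good sets to $[0,\gamma^{-k}n^{1-k}]$. It suffices to find $f\in P$ with $\sum_{K\ni v}f(K)=1$ for all $v\in U$. Indeed, only $o(n^k)$ good sets are not admissible cliques, and these carry total weight $o(n)$. Each pair of vertices carries weight $O(1/n)$. So the nibble theorem, applied to the admissible cliques, finishes the proof.

Since $P$ is compact and convex, the separating hyperplane theorem reduces the task further. Given any vertex weights $w:U\to\mathbb R$, we need $f\in P$ with
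$$\sum_K f(K)\,w(K)\le w(U),\qquad\text{where } w(X)=\sum_{v\in X}w(v).$$
We construct a random list of $m$ good sets, not necessarily disjoint, of expected total weight at most $w(U)$. Each vertex will be drawn uniformly from at least $\gamma n$ candidates in a specified block. Then we can take $f(K)$ to be the expected number of occurrences of $K$, which is at most $m(\gamma n)^{-k}$.

For a row $R$ and $0<q<p_R$, let $S^q=S^q(R)$ consist of the $qd+\lceil\gamma n\rceil$ lightest vertices of $U$ in each block of $R$, with ties broken by a fixed order. Put $S^{p_R}=U\cap R$. We can build two kinds of $p_R$-clique in $R$, with at least $\eta n$ choices at each step.

* A *standard* clique has its $s$-th vertex in $S^s$ for every $s$. Its parts can be prescribed.
* A *$q$-low* clique has its first $q+1$ vertices in $S^q$, and its $s$-th vertex in $S^s$ for $s>q+1$. To build one, apply (∗) to $S^q$. Start at one of the vertices it provides, and take the $(q+1)$-th vertex in $S^q_j$.

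*Phase 1.* We list disjoint good sets. Let $U'$ be the current set of unused vertices; it is $m'$-balanced for some $m'$. The *excess* of $S^q$ is $|S^q\cap U'|-qm'$, which is initially $O(\gamma n)$.

Treat the sets $S^q(R)$ with $q<p_R$ row by row, in decreasing order of $q$ within each row. While the current set has positive excess, list a good subset of $U'$ that is $q$-low in $R$ and standard in the other rows. This lowers the current excess. It raises no excess treated earlier, and it raises any other excess by at most $k$.

The phase therefore ends after $O(\gamma n)$ steps, with an implied constant depending only on $k$. In particular, at least $\eta n/2\ge\gamma n$ candidates are always available.

*Phase 2.* Now no excess is positive. In each row, working downwards from $q=p_R$, choose sets
$$\emptyset=T^0\subset T^1\subset\dots\subset T^{p_R}=U'\cap R$$
with $|T^q|=qm'$ and $T^q\supseteq S^q\cap U'$ for $q\ge1$. The *layers* $T^{q+1}\setminus T^q$ of all the rows partition $U'$ into $k$ sets of size $m'$. So do the parts.

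Regard each vertex as an edge joining its layer to its part. This gives an $m'$-regular bipartite multigraph. By König's theorem, $U'$ can be partitioned into $m'$ sets, each meeting every layer and every part once.

For each of these sets, list a good set obtained as follows. In each row, replace the vertices in increasing order of their layers, keeping their parts.

* Replace a vertex of $T^1_i$ by a uniformly random vertex of $T^1_i$. There are at least $d-O(\gamma n)$ candidates. Each vertex of $T^1_i$ is replaced exactly once, so the expected total weight is unchanged.
* For $q\ge1$, replace $v\in T_i^{q+1}\setminus T^q$ by a random vertex of $S^q_i$ adjacent to the $q$ replacements already chosen in this row. There are at least $|S^q_i|-qd\ge\gamma n$ candidates. None is heavier than $v$, because $v\notin S^q$.

The two phases list $m$ good sets of expected total weight at most $w(U)$, as required. ∎

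## 5. Absorption

**Lemma 4.** *If $U$ is a set of core vertices with $|V\setminus U|=o(n)$ and $\mathbf t(U)\in L$, then $G[U]$ has a $K_k$-factor.*

*Proof.* An *absorber* for an admissible set $X=\{x_1,\dots,x_k\}$ is a union $A\subseteq U\setminus X$ of $2k$ disjoint admissible cliques such that $G[A\cup X]$ has a $K_k$-factor.

Choose a clique $Y=\{y_1,\dots,y_k\}$ with $y_i$ in the cell of $x_i$, and connectors $Z^i$ for $x_i,y_i$, all disjoint from each other and from $X$. Put $A=Y\cup Z^1\cup\dots\cup Z^k$. The sets $Z^i\cup\{y_i\}$ give a factor of $A$. The clique $Y$ and the sets $Z^i\cup\{x_i\}$ give a factor of $A\cup X$.

There are $\Omega(n^{2k^2})$ such sets $A$. Only $o(n^{2k^2})$ of them leave $U$ or contain an inadmissible proper clique. So there is a constant $c>0$ such that, for every $X$, a random $2k^2$-subset of $U$ is an absorber for $X$ with probability at least $3c$.

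Fix $\beta>0$ sufficiently small in terms of $c,\gamma,k$, and sample $\lfloor\beta n\rfloor$ such subsets independently. By Chernoff's inequality, with probability $1-o(1)$ every $X$ has at least $2c\beta n$ absorbers in the sample. By Markov's inequality, with probability at least $1/2$ only $O(\beta^2n)$ pairs of samples intersect. Fix a sample with both properties. Discard the intersecting sets and those that absorb nothing. We obtain a family of disjoint absorbers containing at least $c\beta n$ for every $X$.

Set aside $\lfloor\beta^2n\rfloor$ further disjoint cliques in $U$ of each admissible type, and call their union $Q$. What remains of $U$, outside $Q$ and the absorbers, has type in $L$ and is therefore balanced. Lemma 3 covers it with admissible cliques, apart from a set $W$ with $|W|=o(n)$ and $\mathbf t(W)\in L$.

Expanding in a fixed basis of $L$ shows that $\mathbf t(W)$ is an integer combination of admissible types with coefficients $o(n)$. Hence $\mathbf t(W\cup Q)$ is a nonnegative integer combination of admissible types. So $W\cup Q$ can be partitioned into admissible sets. There are $O(\beta^2n)\le c\beta n$ of these, so each can be given its own absorber. The unused absorbers have factors of their own. ∎

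## 6. Proof of Theorem 1

By Lemma 4, it suffices to cover the non-core vertices with $o(n)$ disjoint $k$-cliques so that the uncovered set $U$ has $\mathbf t(U)\in L$. Only this section needs the exact degree condition.

### Placing the non-core vertices

A block is *bad* for $v$ if $v$ has more than $d/2$ conflicts in it. Each part contains at most one block that is bad for $v$.

Enlarge each row $R$ to $R^+$ by adding every non-core vertex $v$ for which all $k-1$ blocks of $R$ outside the part of $v$ are bad. The enlarged rows are disjoint, and no block outside $R$ is bad for a vertex of $R^+$. Vertices in no enlarged row are *free*.

We extend cliques using the following form of (G).

> **(E)** Suppose a clique has at most one non-core vertex $v$ and has no vertex in $R$. Allot at most $p_R$ unused parts to $R$, including one whose block is not bad for $v$ (if $v$ exists). Then we can add a vertex of $R$ from each allotted part. Taking the non-bad block last leaves at least $d/2-o(n)$ choices at each step.

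If $R$ is halved and is allotted two parts, we always take the two vertices in compatible halves, as (H1) allows. If it is allotted one part, we can take the vertex in either half.

We also enlarge the cells. Let $v\in R^+_i\setminus R$. If $R$ is not halved, add $v$ to the cell $R_i$. If $R$ is halved, then by (G) $v$ has at least $d/3$ neighbours in some half of another block of $R$. Add $v$ to the half of $R_i$ compatible with that one.

Types and admissibility now refer to the enlarged cells, and free vertices contribute nothing to a type. By (G) and (E), every vertex of $R^+$ lies in an admissible clique whose other vertices are core and avoid any given $o(n)$ vertices.

### Correcting the row sizes

Put $e(R)=|R^+|-p_Rn$. Then $e(R)=o(n)$, and the number of free vertices is $-\sum_Re(R)$.

**Lemma 5.** *If $e(R)>0$, then $R^+$ contains $e(R)$ disjoint $(p_R+1)$-cliques, each with at most one non-core vertex.*

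*Proof.* Write $p=p_R$. Since $e(R)>0$, we have $p<k$. Let $\mathcal N$ be a largest family of disjoint cliques of this kind, and suppose $|\mathcal N|<e(R)$.

A *root* of $v\in V(\mathcal N)$ is a $p$-clique in $R\setminus V(\mathcal N)$ completely joined to $v$. Call $v$ *rich* if it has $p+1$ disjoint roots. No member of $\mathcal N$ has two rich vertices. Otherwise we could give them disjoint roots and replace that member by two cliques.

For each non-rich $v\in V(\mathcal N)$, mark the vertices of a maximal family of disjoint roots of $v$. This marks $o(n)$ vertices, and every root of a non-rich vertex contains a marked vertex.

For each $i$, use (G) to choose a $p$-clique in $R$ avoiding $V_i$, $V(\mathcal N)$ and the marked vertices. It has at least $|R_i^+|-pd$ common neighbours in $R_i^+$. They all lie in $V(\mathcal N)$, by maximality, and so they are all rich. Hence
$$|\mathcal N|\ge\sum_i\big(|R_i^+|-pd\big)=|R^+|-pkd\ge e(R),$$
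a contradiction. ∎

Call a halved row $R$

* *short* if $e(R)<0$;
* *wide* if $e(R)\ge0$ and some enlarged half has more than $d$ vertices;
* *tight* otherwise.

In a wide row, take a core vertex in a half incompatible with the oversized half. It has at most $d$ conflicts in the oversized half, so it has a neighbour there. Fix one such edge, the *odd edge* of $R$.

In a tight row, $2n\le|R^+|\le2kd\le2n$. So, by (1),

$$\text{if }R\text{ is tight, then }e(R)=0,\text{ its enlarged halves all have size }d,\text{ and }kd\text{ is even.}\tag{3}$$

The *seeds* are the free vertices together with $e(R)$ cliques from Lemma 5 for each row with $e(R)>0$. In a halved row we take these cliques to be core triangles avoiding the odd edge, if there is one. This is possible by (H1) and (H2).

The number of seeds is $\sum_{e(R)<0}|e(R)|$. So we can give each seed a *target* row, in such a way that each $R$ with $e(R)<0$ is the target of exactly $|e(R)|$ seeds.

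Extend each seed to a $k$-clique by adding core vertices:

* none from the seed's own row, if it has one;
* $p_R-1$ from its target row $R$;
* $p_{R'}$ from every other row $R'$.

For a seed inside an enlarged row, (E) applies to any allotment of the unused parts. For a free vertex $v$, at most $k-1$ rows need vertices. Each has a non-bad block in one of the $k-1$ unused parts, since $v$ is free. Any two rows together have non-bad blocks in all these parts. By Hall's theorem, the rows can be given non-bad blocks in distinct parts. Allot the remaining parts as needed and apply (E).

Finally, cover each remaining non-core vertex, and each end of each odd edge, by its own admissible clique. Only $o(n)$ cliques are built in all. So we can keep them disjoint, always adding new core vertices outside the seeds and odd edges.

Call this family of $k$-cliques $\mathcal M$, and put $U=V\setminus V(\mathcal M)$. The family covers exactly $p_R|\mathcal M|+e(R)$ vertices of each $R^+$. Hence $U$ is an $(n-|\mathcal M|)$-balanced set of core vertices.

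### Correcting the parities

For a half $A$, let $\tau_A$ be the vector that is $1$ on $A$, is $-1$ on the opposite half, and is $0$ on all other cells. If $A$ and $B$ are compatible, so are their opposites. Then $\tau_A+\tau_B$ is a difference of two admissible types, so $\tau_A\equiv-\tau_B\pmod L$.

Going around the triangle in (H2) gives $2\tau_A\in L$. Therefore all the vectors $\tau_A$ of a halved row $R$ are congruent modulo $L$ to a single vector $\tau_R$, and $2\tau_R\in L$.

**Lemma 6.** *Modulo $L$, the vector $\mathbf t(U)$ is the sum of $\tau_R$ over some set of short or wide rows $R$.*

*Proof.* We first find $\ell\in L$ such that $z=\mathbf t(U)-\ell$ vanishes on the cells of tight rows and sums to zero on every row and every part. If there is no tight row, take $\ell$ to be $n-|\mathcal M|$ times an admissible type.

Otherwise, let $R^1,\dots,R^s$ be the tight rows, so $2s\le k$. For $a=1,\dots,k$, take an admissible type in which each $R^h$ uses parts $a+2h-1$ and $a+2h$ modulo $k$. Add to it the admissible type obtained by replacing each half by its opposite. Call the sum $\ell_a$.

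The sum of all the $\ell_a$ equals $2$ on every cell of a tight row. If $k$ is even, the sum over even $a$ equals $1$ on these cells. By (3), $d$ or $k$ is even. So some element of $L$ equals $d$ on all these cells, and thus agrees there with $\mathbf t(V)$.

Each clique of $\mathcal M$ meets each enlarged tight row in two vertices from compatible halves. So its type also agrees on these cells with an element of $L$. Subtracting, we find $\ell\in L$ that agrees there with $\mathbf t(U)$. Since $U$ is balanced, $z=\mathbf t(U)-\ell$ has the same sum $m$ on every part and sum $p_Rm$ on every row $R$. It vanishes on a tight row, so $m=0$, as wanted.

Let $L'$ be generated by $L$ and the vectors $\tau_R$ of the short and wide rows. It remains to show that $z\in L'$. For a row $R$ that is not tight, the unit vectors of the cells in $R_i$ all have the same class modulo $L'$. Call it $[R,i]$.

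Let $R,R'$ be two such rows. Take an admissible type in which $R$ uses part $i$ and $R'$ uses part $j$. Exchanging these two parts, and adjusting halves in $R$ and $R'$ if necessary, gives another admissible type. So
$$[R,i]+[R',j]=[R,j]+[R',i].$$
Hence $[R,i]=a_R+b_i$ for suitable classes $a_R$ and $b_i$. Since $z$ vanishes on tight rows and sums to zero on every row and part, its class is zero. ∎

It remains to change $\mathbf t(U)$ by $\tau_R$, modulo $L$, for each row $R$ given by Lemma 6.

* **$R$ is short.** Then $R$ is the target of some seed, whose $k$-clique has exactly one vertex in $R$. By (E), we can replace this vertex by an unused core vertex of the opposite half.
* **$R$ is wide.** Remove the two admissible cliques covering the ends of its odd edge. Use (E) to extend that edge to a single $k$-clique, adding $p_{R'}$ unused core vertices from every other row $R'$. Moving one end of the edge to the opposite half would make this clique admissible, so its type is congruent to $\tau_R$.

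The changes for different rows involve different cliques, and all non-core vertices stay covered. Afterwards $\mathbf t(U)\in L$, so $G[U]$ has a $K_k$-factor by Lemma 4. Together with $\mathcal M$, this is a $K_k$-factor of $G$. This contradiction proves Theorem 1. ∎

## References

1. P. A. Catlin, On the Hajnal–Szemerédi theorem on disjoint cliques, *Utilitas Math.* 17 (1980), 163–177.
2. E. Fischer, Variants of the Hajnal–Szemerédi theorem, *J. Graph Theory* 31 (1999), 275–282.
3. J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, *Trans. Amer. Math. Soc.* 369 (2017), 5197–5218.
4. J. Han and Y. Zhao, On multipartite Hajnal–Szemerédi theorems, *Discrete Math.* 313 (2013), 1119–1129. arXiv:1203.2667.
5. J. Kahn, A linear programming perspective on the Frankl–Rödl–Pippenger theorem, *Random Structures Algorithms* 8 (1996), 149–157.
6. P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015), no. 1098.
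7. P. Keevash and R. Mycroft, A multipartite Hajnal–Szemerédi theorem, *J. Combin. Theory Ser. B* 114 (2015), 187–236. arXiv:1201.1882.
8. A. Lo and K. Markström, A multipartite version of the Hajnal–Szemerédi theorem for graphs and hypergraphs, *Combin. Probab. Comput.* 22 (2013), 97–111. arXiv:1108.4184.
9. Cs. Magyar and R. Martin, Tripartite version of the Corrádi–Hajnal theorem, *Discrete Math.* 254 (2002), 289–308.
10. R. Martin and J. Skokan, Asymptotic multipartite version of the Alon–Yuster theorem, *J. Combin. Theory Ser. B* 127 (2017), 32–52.
11. R. Martin and E. Szemerédi, Quadripartite version of the Hajnal–Szemerédi theorem, *Discrete Math.* 308 (2008), 4337–4360.
12. V. Rödl, A. Ruciński and E. Szemerédi, A Dirac-type theorem for 3-uniform hypergraphs, *Combin. Probab. Comput.* 15 (2006), 229–251.
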